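\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\F{\mathbb{F}}

\title{Skew corner-free sets in base three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an explicit construction, using only ternary digits, of skew corner-free sets in $[n]^2$ of size $\Omega(n^{5/4})$, whose existence was first proved by Pohoata and Zakharov. We also shorten the proof of their upper bound for such sets in $\F_q^n \times \F_q^n$.
\end{abstract}

\maketitle

\section{Introduction}

In his work on the group-theoretic approach to matrix multiplication, Pratt \cite{pratt} raised the problem of estimating how large a subset of $[n]^2$ can be if it never contains three points
\begin{equation}\label{skew}
(x, y),\ (x, y+d),\ (x+d, y') \qquad \text{with } d \neq 0.
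\end{equation}

Such a triple is a {\it skew corner}, and a set avoiding all of them is {\it skew corner-free}. A construction of Petrov (see \cite[Proposition 4.16]{pratt}) gives $\Omega(n \log n/\sqrt{\log\log n})$ points, and Pratt conjectured that $n^{1+o(1)}$ is the truth. Pohoata and Zakharov \cite{pz} refuted this with a set of size $\Omega(n^{5/4})$. They take the tangent lines of the Hermitian unital over $\F_{p^2}$, and move to the integers by a random shift and a digit map. Beker \cite{beker} then found a simpler and much larger example, of size $n^2\exp(-O(\sqrt{\log n}))$. He works with spheres and hyperplanes in a high-dimensional lattice, selects a good radius and a good inner product by pigeonholing, and returns to $[n]^2$ through a Freiman isomorphism. Upper bounds of the form $n^2\exp(-\Omega(\log^c n))$ were proved by Mili\'cevi\'c \cite{milicevic} and by Jaber, Lovett and Ostuni \cite{jlo}.

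The purpose of this note is to prove the theorem of Pohoata and Zakharov with none of these steps. Our set is smaller than Beker's, but it is defined directly in the integers, its size is given by an exact formula, and checking it amounts to one addition in base $3$.

\begin{theorem}\label{constr}
For every positive integer $n$, the grid $[n]^2$ contains a skew corner-free set of size at least
$$
\frac{n^{\log_3 4}}{4(1+\log_3 n)} = \Omega(n^{5/4}).
$$
\end{theorem}

The whole idea is that a ternary digit $1$ can be raised or lowered without a carry, and that either move destroys it. So we use only those $x$ with a prescribed number of digits $1$, and we allow $y$ to vary only in the positions of these digits. The proof is in Section 2.

Prescribing how often a digit occurs is the device of Salem and Spencer \cite{ss}. It has been developed for corners by Christandl, Fawzi, Ta and Zuiddam \cite{cftz}, and for other patterns by K\'arolyi and Solymosi \cite{ks} and by Hametner and Solymosi \cite{hs}. The closest earlier work is \cite[Section 2]{beker}. Besides the sphere construction, it contains a digit construction with a smaller exponent than $5/4$, in which the allowed pairs of digits must themselves form a skew corner-free set. Our pairs $(0,0)$, $(1,0)$, $(1,1)$, $(2,0)$ do not, and the digit count makes up for this. In hindsight, our set is also of the sphere-and-tangent type of \cite{pz, beker}: the digit vector of $x$ lies on a sphere centered at $(1,\dots,1)$, and that of $y$ is a tangent direction. The simplification comes from keeping only tangent directions that cause no carries, after which neither the geometry nor a transfer to the integers is needed.

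The paper \cite{pz} also contains an upper bound over finite fields, which we reprove in Section 3.

\begin{theorem}[Pohoata--Zakharov]\label{upper}
For a prime $q$, define $c_q$ by
$$
q^{1-c_q} = \inf_{0<t<1} t^{-(q-1)/3}(1+t+\dots+t^{q-1}).
$$
Then $c_q>0$, and every $S \subset \F_q^n \times \F_q^n$ containing no triple \eqref{skew} has $|S| \leq 3q^{(2-c_q)n}$.
\end{theorem}

Here the method is still that of \cite{pz}, namely the rank argument of Croot, Lev and Pach \cite{clp} with the dimension count of Ellenberg and Gijswijt \cite{eg}. Our only change is to restrict attention to the long columns of $S$ from the start, which removes the need for a polynomial of maximal support.

\section{Proof of Theorem 1.1}

Let $3^m \leq n < 3^{m+1}$ and $k = \lfloor m/2 \rfloor$. Write each integer $0 \leq x < 3^m$ in base $3$, and let $I(x) \subset \{0,\dots,m-1\}$ be the set of positions where its digit is $1$. Put
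$$
S = \Big\{ \Big(x,\ \sum_{i \in J} 3^i\Big) :~ 0 \leq x < 3^m,\ \ |I(x)| = k,\ \ J \subset I(x) \Big\}.
$$

Suppose that $(x,y), (x,y+d) \in S$ with $d \neq 0$. Then $d$ is a sum of terms $\pm 3^i$, one for each $i$ in some nonempty subset of $I(x)$. Adding $d$ to $x$ turns the digit $1$ in each of these positions into $0$ or $2$, and changes nothing else. Hence $|I(x+d)| < k$, and no point of $S$ has first coordinate $x+d$. Thus $S$ is skew corner-free, and so is its translate $S+(1,1) \subset [n]^2$.

There are $\binom{m}{k}2^{m-k}$ choices of $x$, each with $2^k$ choices of $J$. Since $\binom{m}{k}$ is the largest of $m+1$ binomial coefficients with sum $2^m$,
$$
|S| = 2^m \binom{m}{k} \geq \frac{4^m}{m+1} \geq \frac{n^{\log_3 4}}{4(1+\log_3 n)}.
$$
This is $\Omega(n^{5/4})$, because $4^4 > 3^5$ gives $\log_3 4 > 5/4$. \qed

\section{Proof of Theorem 1.2}

The expression under the infimum takes the value $q$ at $t=1$, where its derivative is $q(q-1)/6>0$. So $c_q>0$.

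Every function $\F_q^n \to \F_q$ is a unique linear combination of the monomials $u^a = u_1^{a_1}\cdots u_n^{a_n}$ with $a \in \{0,\dots,q-1\}^n$. Write $|a| = a_1+\dots+a_n$, put $D = (q-1)n/3$, and let $M$ be the number of these monomials with $|a| \leq D$. For all $0<t<1$ we have
$$
M t^D \leq \sum_a t^{|a|} = (1+t+\dots+t^{q-1})^n,
$$
so $M \leq q^{(1-c_q)n}$. The substitution $a_i \mapsto q-1-a_i$ shows that at most $M$ of the monomials have $|a| > 2D$.

Let $C_x = \{y : (x,y) \in S\}$, and let $X$ be the set of those $x$ with $|C_x| > 2M$. It is enough to prove that $|X| \leq M$, for then
$$
|S| \leq M \cdot q^n + q^n \cdot 2M \leq 3q^{(2-c_q)n}.
$$

Suppose that $|X| > M$. The functions vanishing outside $X$ form a space of dimension $|X|$, and having degree at most $2D$ imposes at most $M$ linear conditions. So this space contains a nonzero $P$ of degree at most $2D$. Fix $x \in X$ with $P(x) \neq 0$, and consider the matrix
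$$
A = \big(P(x+z-y)\big)_{y,z \in C_x}.
$$
For distinct $y,z \in C_x$, the set $C_{x+z-y}$ is empty, since $S$ has no triple \eqref{skew} with $d = z-y$. In particular $x+z-y \notin X$, and $P(x+z-y)=0$. Therefore $A$ is $P(x)$ times the identity, and its rank is $|C_x| > 2M$.

On the other hand, each monomial $y^a z^b$ in the expansion of $P(x+z-y)$ has all exponents at most $q-1$ and satisfies $|a|+|b| \leq 2D$, so $|a| \leq D$ or $|b| \leq D$. Grouping the terms accordingly, we obtain
$$
P(x+z-y) = \sum_{|a| \leq D} y^a F_a(z) + \sum_{|b| \leq D} G_b(y) z^b
$$
for some polynomials $F_a$ and $G_b$. This writes $A$ as a sum of $2M$ matrices of rank at most one, a contradiction. \qed

\end{document}
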